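\documentclass[a4paper, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand\FX{F\langle X\rangle}
\newcommand\cA{\mathcal{A}}
\newcommand\cM{\mathcal{M}}
\newcommand\rr{\mathfrak{r}}
\newcommand\Cl{\operatorname{Cl}}
\newcommand\vt{\vartheta}

\begin{document}

\title{Jordan homomorphisms and spin factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an associative algebra with involution over an algebraically closed field of characteristic not $2$, generated by finitely many symmetric elements. We show that every Jordan homomorphism defined on $H(A,*)$ extends to a homomorphism of $A$ if and only if $A$ is defined by symmetric relations and does not map onto any of five explicit algebras, of dimensions $5$, $8$, $12$, $12$ and $16$. Without these two conditions, we determine up to a nilpotent ideal the largest ideal on which all Jordan homomorphisms preserve tetrads. Both results come from a theorem on arbitrary finitely generated special Jordan algebras. It implies that such an algebra is reflexive if and only if it does not map onto a (possibly degenerate) spin factor of dimension at least $5$. An example shows that finite generation is needed.
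\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an algebraically closed field with char$(F)\ne 2$. In an associative $F$-algebra we write $x\circ y=\frac12(xy+yx)$. A subspace $J$ closed under this product is a special Jordan algebra, and a linear map $\varphi$ from $J$ to an associative algebra $B$ that preserves it is a {\bf Jordan homomorphism}. The main example of $J$ is the space $H(A,*)$ of symmetric elements of an algebra $A$ with a linear involution $*$. Following \cite{BZ}, we call $\varphi:H(A,*)\to B$ {\bf standard} if it is the restriction of a homomorphism $A\to B$.

For which algebras $A$ are all Jordan homomorphisms on $H(A,*)$ standard? This question goes back to N.\ Jacobson and C.\ E.\ Rickart \cite{JR,JR2}; its history is told in \cite{BZ2}. The known results give sufficient conditions. W.\ S.\ Martindale \cite{Mar} assumed that $1$ is a sum of three orthogonal full symmetric idempotents, or of two satisfying an extra condition. K.\ McCrimmon \cite{Mc} assumed that $1$ lies in the tetrad-eating ideal constructed by E.\ Zelmanov \cite{Z}. M.\ Bre\v sar and E.\ Zelmanov \cite{BZ} found a T-ideal on which Jordan homomorphisms are standard modulo an annihilator. They also described the Jordan epimorphisms of unital algebras $A$ that coincide with their commutator ideal $K(A)$, and Cao Minh Nam \cite{Nam} then removed the surjectivity assumption.

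We give a necessary and sufficient condition in the finitely generated case. To explain it we need some terminology. Write
$$\{a_1\cdots a_k\}=a_1\cdots a_k+a_k\cdots a_1;$$
for $k=4$ this is a {\bf tetrad}. A special Jordan algebra is {\bf reflexive} if it contains all symmetric elements of its special universal envelope. For a symmetric bilinear form $f$ on a space $V$, the {\bf spin factor} $J(V,f)$ is the Jordan subalgebra $F\oplus V$ of the Clifford algebra $\Cl(V,f)$, so that $v\circ w=f(v,w)$. We allow $f$ to be degenerate, even zero. We call the spin factor {\bf large} if $\dim V\ge4$.

In Section \ref{sec2} we determine, up to a nil ideal, the largest tetrad-eating ideal of any finitely generated special Jordan algebra $J$ (Theorem \ref{t1}). In particular, $J$ is reflexive exactly when it does not map onto a large spin factor. P.\ M.\ Cohn \cite{Cohn} proved reflexivity for algebras with three generators. For JC-algebras there is a criterion of the same shape, due to H.\ Hanche-Olsen \cite{HO}. Those algebras have no radical, and only nondegenerate spin factors occur. Here the main task is to control the radical.

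In Section \ref{sec3} we consider an algebra $A$ generated by finitely many symmetric elements. We show that all Jordan homomorphisms on $H(A,*)$ are standard if and only if $A$ is defined by symmetric relations and does not map onto one of five algebras of dimension at most $16$ (Theorem \ref{t2}). For any such $A$, the kernels of the maps onto these five algebras determine where tetrads are preserved (Theorem \ref{t3}). As a consequence, a Jordan homomorphism of any finitely generated associative algebra is, modulo a central ideal of square zero, the sum of a homomorphism and an antihomomorphism on a power of the commutator ideal (Corollary \ref{cplus}).

The results of \cite{BZ,Mar,Mc,Nam} do not assume finite generation. Our criteria fail without it (Example \ref{einf}).

\section{Tetrads in finitely generated Jordan algebras}\label{sec2}

From now on all algebras are unital. For the target of a Jordan homomorphism $\varphi$ this is no restriction, since $\varphi(1)$ is the unity of the subalgebra generated by the image of $\varphi$.

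In this section $J$ is a special Jordan algebra generated by $x_1,\dots,x_n$. Let $U\supseteq J$ be its special universal envelope. Thus $J$ generates $U$, every Jordan homomorphism $J\to B$ extends to a homomorphism $U\to B$, and $U$ has an involution $*$ fixing $J$ pointwise \cite{Jac}. Reflexivity means that $H(U,*)=J$.

An ideal $I$ of $J$ {\bf eats tetrads} if $\{ubcd\}\in J$ for all $u\in I$ and $b,c,d\in J$, the products being taken in $U$. Let $E(J)$ be the largest such ideal. Let $\Sigma(J)$ be the intersection of the kernels of all epimorphisms of $J$ onto large spin factors, with $\Sigma(J)=J$ if there are none.

\begin{theorem}\label{t1}
Let $J$ be a finitely generated special Jordan algebra. Then $E(J)\subseteq\Sigma(J)$, and every element of $\Sigma(J)$ is nilpotent modulo $E(J)$. In particular, $J$ is reflexive if and only if no homomorphic image of $J$ is a large spin factor.
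\end{theorem}

We first list the results that we quote.
\begin{enumerate}
\item[(R1)] In a free associative algebra with the reversal involution, every symmetric element is a Jordan polynomial in the generators and the tetrads of distinct generators \cite{Cohn}.
\item[(R2)] The free Jordan algebra has a T-ideal $T$, nonzero on the free special Jordan algebra, such that $T(J)$ eats tetrads for every special $J$, and $T(S)=S$ for every finite-dimensional simple Jordan algebra $S$ that is not a spin factor (\cite{Z}; see \cite[Section 3]{BZ}).
\item[(R3)] If a finitely generated special Jordan algebra satisfies an identity that is nonzero in the free special Jordan algebra, then its special universal envelope is a PI-algebra \cite{Sh}.
\item[(R4)] Let $\cM$ be a finitely generated associative PI-algebra. Its irreducible modules are finite-dimensional, the intersection of its maximal ideals is nilpotent, and its prime ideals satisfy the ascending chain condition. Every proper ideal $C$ contains a finite product of primes containing $C$. If $\cM$ is prime, then $\cM[c^{-1}]$ is an Azumaya algebra over a finitely generated commutative domain for some central $c\ne0$ (\cite{Br}, \cite[Chapter 6]{Row}).
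\end{enumerate}

By a {\bf module} over $J$ we mean a unital Jordan bimodule. We write $R_ay=a\circ y$ and $D_{a,b}=[R_a,R_b]$. In every module we have \cite{Jac}
\begin{gather}
R_{(a\circ b)\circ c}=R_{a\circ b}R_c+R_{b\circ c}R_a+R_{c\circ a}R_b-R_aR_cR_b-R_bR_cR_a,\label{op1}\\
D_{a\circ b,c}=D_{a,b\circ c}+D_{b,a\circ c},\qquad [D_{a,b},R_c]=R_{D_{a,b}c}.\label{op2}
\end{gather}
On the module $U$, the operator $D_{a,b}$ is the derivation $y\mapsto\frac14[[a,b],y]$. A {\bf derivation} from $J$ to a module is a linear map $\delta$ with $\delta(a\circ b)=a\circ\delta(b)+b\circ\delta(a)$. If $I$ is an ideal of $J$, then so is $I^3=(I\circ I)\circ I$.

Let $U_k$ be the span of all products of $k$ elements of $J$, so that $J=U_1\subseteq U_2\subseteq\cdots$. For $a,b,c,d\in J$ put
$$\theta(a,b,c,d)=abcd+U_3\in U/U_3.$$
The first lemma collects elementary facts of the kind used in \cite{Cohn,Z}.

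\begin{lemma}\label{ltheta}
The following hold.
\begin{enumerate}
\item[\rm (a)] The symmetric elements of $U_3$ lie in $J$, and $\theta(a,b,c,d)=0$ if and only if $\{abcd\}\in J$.
\item[\rm (b)] $U_3$ is a submodule of $U$. The map $\theta$ is alternating and is a derivation in each argument.
\item[\rm (c)] $\theta(D_{a,b}c,a,b,d)=0$.
\item[\rm (d)] $U=U_{n+1}$, and $U_4/U_3$ is spanned by the elements $\theta(x_i,b,c,d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $ab+ba\in J$, a product of $k$ elements of $J$ is alternating modulo $U_{k-1}$. Hence $\theta$ is alternating, $J\circ U_3\subseteq U_3$, and $\{abcd\}\equiv2abcd$ modulo $U_3$. As $\{abc\}\in J$, we obtain (a).

The element $[a,b][c,d]$ represents $4\theta(a,b,c,d)$. In the identity
$$[a^2,b][c,d]=2a\circ([a,b][c,d])+[a,b][a,[c,d]]$$
the last term lies in $U_3$, because $[a,[c,d]]\in J$. This proves (b).

Put $w=[[a,b],c]=4D_{a,b}c$. Since $[a,b]^2\in J$, we have $[a,b]w+w[a,b]=[[a,b]^2,c]\in U_2$. The left-hand side equals $4wab$ modulo $U_2$, which gives (c).

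Finally, $[a\circ b,c]=[a,b\circ c]+[b,a\circ c]$ shows that $[J,J]=\sum_i[x_i,J]$. Therefore $U_k/U_{k-1}$ is spanned by products $x_{i_1}\cdots x_{i_{k-1}}a$ with $a\in J$ and with distinct indices. This implies (d).
\end{proof}

A direct consequence of (b) is
\begin{equation}\label{cyc}
\theta(a\circ b,c,\cdot,\cdot)+\theta(b\circ c,a,\cdot,\cdot)+\theta(c\circ a,b,\cdot,\cdot)=0.
\end{equation}
For an ideal $I$ of $J$, let $N(I)$ be the submodule of $U/U_3$ generated by $\theta(I,J,J,J)$. Then $I$ eats tetrads if and only if $N(I)=(0)$. We will study $N(I)$ through its irreducible quotients.

\begin{lemma}\label{lfg}
If the ideal $I$ is generated by one element $g$, then the module $N(I)$ is finitely generated.
\end{lemma}

\begin{proof}
Let $Y$ be the submodule generated by all $\theta(g,x_i,x_j,x_k)$ and $\theta(g\circ x_l,x_i,x_j,x_k)$, and put
$$P=\{u\in J\,|\,\theta(u,J,J,J)\subseteq Y\}.$$
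We must show that $I\subseteq P$. By Lemma \ref{ltheta}(b), $P$ contains $g$ and every $g\circ x_l$. Hence $g\circ\theta(x_l,b,c,d)\in Y$ for all $b,c,d$. By Lemma \ref{ltheta}(d), $g\circ\theta(J,J,J,J)\subseteq Y$, and so $g\circ J\subseteq P$. It remains to prove that $P'=\{u\,|\,u\circ J\subseteq P\}$, which lies in $P$, is an ideal.

The space $P$ is invariant under all $D_{a,b}$, because these operators are derivations of $U$ that preserve $J$ and $Y$. Fix $u\in P$ and $a,d\in J$, and set
$$\beta(b,c,e)=\theta(D_{u,b}c,a,e,d)+Y.$$
Linearizing Lemma \ref{ltheta}(c) in $a$ gives
$$\theta(D_{u,b}c,a,b,d)=-\theta(D_{a,b}c,u,b,d)\in Y,$$
so $\beta$ is skew-symmetric in $b,e$. Since $D_{u,b}c-D_{u,c}b=D_{c,b}u\in P$, it is symmetric in $b,c$. These two properties force $\beta=0$, that is, $D_{u,b}c\in P$. For $u\in P'$ we now obtain
$$(u\circ b)\circ c=u\circ(b\circ c)-D_{u,c}b\in P,$$
and hence $u\circ b\in P'$.
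\end{proof}

\begin{lemma}\label{lpi}
There are a $*$-invariant ideal $L$ of $U$ and an integer $q\ge1$ such that $L\subseteq U_3$, $u^q\in L$ for every $u\in E(J)$, and $U/L$ is a PI-algebra.
\end{lemma}

\begin{proof}
Put $I_0=E(J)$ and $I_{k+1}=I_k^3$. Let $C$ be the span of all nonempty products of elements of $I_0$. From $I_0U_3\subseteq U_3$ we get $C\subseteq U_3$.

We use \cite[Lemma 3.3]{BZ}: the space $I_{k+1}$ is spanned by the elements $uvu$ with $u,v\in I_k$, and $auvu=\{auv\}u-v(uau)$, so $JI_{k+1}\subseteq I_kI_k$. By induction, $U_kI_k\subseteq C$. Thus $UI_{n+1}\subseteq C$, and by applying $*$ also $I_{n+1}U\subseteq C$. The ideal $L=UI_{n+1}I_{n+1}U$ therefore lies in $U_3$, and we can take $q=2\cdot3^{n+1}$. The image of $J$ in $U/L$ satisfies $t^q=0$ for every $t\in T$, so (R3) applies.
\end{proof}

Let $\cM$ be the algebra of operators on $U/U_3$ generated by all $R_a$. By \eqref{op1}, it is generated by the $R_{x_i}$ and $R_{x_i\circ x_j}$. By Lemma \ref{lpi}, it is a homomorphic image of a subalgebra of $(U/L)\otimes(U/L)^{\rm op}$, so it is a PI-algebra by Regev's theorem \cite{Reg}. The next lemma thus applies to $\cM$.

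\begin{lemma}\label{lchain}
Let $Y_1\supseteq Y_2\supseteq\cdots$ be finitely generated modules over a finitely generated PI-algebra $\cM$. Suppose that, for each $k$, $Y_{k+1}$ lies in every maximal submodule of $Y_k$. Then $Y_k=(0)$ for some $k$.
\end{lemma}

\begin{proof}
Let $P$ be a prime ideal and let $k\ge1$. We claim that
\begin{equation}\label{gen}
CY_{k+1}\subseteq PY_k\quad\mbox{for some ideal $C\supsetneq P$.}
\end{equation}
Put $\cM'=\cM/P$. By (R4) and generic freeness, there is a central $c\ne0$ in $\cM'$ such that $\cM'[c^{-1}]$ is Azumaya over a finitely generated domain $Z$, and $Y=(Y_k/PY_k)[c^{-1}]$ is a free $Z$-module. Let $\mathfrak m$ be a maximal ideal of $Z$. As $c$ is a scalar modulo $\mathfrak m$, the algebra $\cM$ maps onto the matrix algebra $\cM'[c^{-1}]/\mathfrak m\cM'[c^{-1}]$. Hence $Y/\mathfrak mY$ is a semisimple $\cM$-module, and the image of $Y_{k+1}$ in it is zero. Since $\bigcap_{\mathfrak m}\mathfrak mY=(0)$, the image of $Y_{k+1}$ in $Y$ is zero. As $Y_{k+1}$ is finitely generated, some $c^j$ annihilates its image in $Y_k/PY_k$. The preimage $C$ of $c^j\cM'$ satisfies \eqref{gen}.

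Call an ideal $C$ good if for every $k$ there is an $l$ with $Y_l\subseteq CY_k$. The ideal $\cM$ is good, and so is every ideal containing a product of good ideals. Suppose that some prime is not good, and let $P$ be maximal among such primes. By (R4), every ideal properly containing $P$ is good. Then \eqref{gen} shows that $P$ is good, a contradiction. So all primes are good, and by (R4) so is $(0)$.
\end{proof}

We turn to irreducible modules. Those of dimension one give spin factors. Let $F_\alpha$ be a one-dimensional module, with $R_a=\alpha(a)$. Let $Z_\alpha$ be the span of all $a^2-2\alpha(a)a$, and put $V_\alpha=J/Z_\alpha$. Note that $1\in Z_\alpha$, that the images of the $x_i$ span $V_\alpha$, and that the derivations $J\to F_\alpha$ are the linear maps vanishing on $Z_\alpha$.

\begin{lemma}\label{lalpha}
The form $f_\alpha(a,b)=\alpha(a\circ b)-\alpha(a)\alpha(b)$ is well defined on $V_\alpha$, and
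$$\rho_\alpha:J\to J(V_\alpha,f_\alpha),\qquad \rho_\alpha(a)=\alpha(a)+(a+Z_\alpha),$$
is an epimorphism. Every epimorphism of $J$ onto a spin factor factors through some $\rho_\alpha$.
\end{lemma}

\begin{proof}
By \eqref{op1}, $f_\alpha(a^2,c)=2\alpha(a)f_\alpha(a,c)$, so $f_\alpha(Z_\alpha,J)=0$. The definitions now give $\rho_\alpha(a)^2=\rho_\alpha(a^2)$, and $\rho_\alpha$ is onto since $\rho_\alpha(1)=1$.

Given an epimorphism $\rho:J\to J(V,f)$, write $\rho(a)=\alpha(a)+\delta(a)$ with $\delta(a)\in V$. Then $\alpha$ defines a module, namely the ideal $Fw$ of $J(V\oplus Fw,f\oplus0)$, and $\delta$ vanishes on $Z_\alpha$.
\end{proof}

For the other irreducible modules we have the following observation.

\begin{lemma}\label{lbi}
Let $Y$ be an irreducible module with $1<\dim Y<\infty$, and let $Q$ be an ideal of $J$ with $Q\circ Y=(0)$. If $\beta:J\times J\to Y$ is a derivation in each argument, then $\beta(Q,J)=(0)$.
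\end{lemma}

\begin{proof}
For $z\in Q$ we have $\beta(b\circ z,c)=R_b\beta(z,c)$. Hence $\beta(Q,c)$ is either $(0)$ or $Y$. Expanding $\beta(b\circ z,c^2)$ in two ways gives
$$R_bR_c\,\beta(z,c)=R_cR_b\,\beta(z,c).$$
By Schur's lemma, $R_c$ is therefore a scalar whenever $\beta(Q,c)\ne(0)$. If such elements $c$ exist, they form the complement of a proper subspace, so they span $J$. Then every $R_c$ is a scalar, contrary to $\dim Y>1$.
\end{proof}

The following is the main step.

\begin{proposition}\label{pkey}
Let $I$ be an ideal of $J$, and let $Y$ be an irreducible quotient of $N(I)$ with $I\circ Y\ne(0)$. Then $I\not\subseteq\Sigma(J)$.
\end{proposition}

\begin{proof}
By (R4), $Y$ is finite-dimensional. Let $\vt$ be $\theta$ followed by the projection $N(I)\to Y$. It is defined whenever some argument lies in $I$, and it is not identically zero.

Suppose first that $Y=F_\alpha$. Choose $u\in I$ with $\alpha(u)=1$. The element
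$$u\circ\theta(a,b,c,d)=\theta(u\circ a,b,c,d)-a\circ\theta(u,b,c,d)$$
lies in $N(I)$ for all $a,b,c,d\in J$. Let $\omega(a,b,c,d)$ be its image in $Y$. The left-hand side shows that $\omega$ is alternating and agrees with $\vt$ when $a\in I$. The right-hand side shows that $\omega$ is a derivation in $b$, and hence in each argument. So $\omega$ is a nonzero alternating $4$-linear form on $V_\alpha$. Thus $J(V_\alpha,f_\alpha)$ is large, and $\rho_\alpha(u)\ne0$.

Now let $\dim Y>1$. Let $Q$ be the set of all $z\in J$ such that $z\circ J$ annihilates $Y$. By \eqref{op1}, $Q$ is an ideal, and $z\in Q$ as soon as $z$ and all $z\circ x_i$ annihilate $Y$. So $Q$ is the largest ideal annihilating $Y$, and it has finite codimension. The radical of a finite-dimensional Jordan algebra annihilates its irreducible modules, so $J/Q$ is a direct sum of simple algebras \cite[Chapter V]{Jac}. By assumption, $I\not\subseteq Q$, and therefore $I^3\not\subseteq Q$.

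Lemma \ref{lbi}, applied to $\vt(u,\cdot,\cdot,d)$ with $u\in I$, gives
\begin{equation}\label{q1}
\vt(I,Q,J,J)=(0).
\end{equation}
We claim that also
\begin{equation}\label{q2}
\vt(I\cap Q,J,J,J)=(0).
\end{equation}
Let $y=\vt(z,b,c,d)$ with $z\in I\cap Q$. For $u\in I$, \eqref{q1} gives
$$u\circ y=\vt(z,u\circ b,c,d)-b\circ\vt(z,u,c,d)=0.$$
Since $I^3\subseteq I\circ I$, the first identity in \eqref{op2} shows that $y$ belongs to
$$Y_0=\{y'\in Y\,|\,R_vy'=D_{v,a}y'=0\ \mbox{for all}\ v\in I^3,\ a\in J\}.$$
By the second identity, $Y_0$ is a submodule. It is proper, as $I^3\not\subseteq Q$. Hence $y=0$, which proves \eqref{q2}.

Thus $\vt$ induces a nonzero map on $((I+Q)/Q)\times(J/Q)^3$. Choose a simple summand $S$ of $(I+Q)/Q$ with $\vt(S,\cdot,\cdot,\cdot)\ne0$, and let $e$ be its unity. Let $s\in S$, and let $s'$ lie in another summand of $J/Q$. Applying \eqref{cyc} to the triples $(e,s,s')$ and $(e,e,s)$, we obtain
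$$\vt(s,s',\cdot,\cdot)=0\quad\mbox{and}\quad\vt(s,e,\cdot,\cdot)=0.$$
So $\vt$ induces a nonzero alternating $4$-linear map on $S/Fe$, and $\dim S\ge5$. As $\vt$ vanishes when an argument lies in $T(J)$, we have $T(S)\ne S$. By (R2), $S$ is a large spin factor. The projection $J\to S$ does not vanish on $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\rho$ map $J$ onto a large spin factor $J(V,f)$, and extend it to $U\to\Cl(V,f)$. Let $u\in E(J)$ and $\rho(u)=\lambda+v$ with $v\in V$. The graded algebra associated with $\Cl(V,f)$ is the exterior algebra of $V$. So $uU_3\subseteq U_3$ implies $v\wedge\Lambda^3V=(0)$, whence $v=0$. The ideal $\rho(E(J))$ thus lies in $F$ and must be zero. This proves $E(J)\subseteq\Sigma(J)$.

Let $g\in\Sigma(J)$, and let $I_k$ now denote the ideal generated by $g^{3^k}$. The modules $N(I_k)$ are finitely generated by Lemma \ref{lfg}. Since $I_{k+1}\subseteq I_k^3\subseteq I_k\circ I_k$, Lemma \ref{ltheta}(b) gives
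$$\theta(I_{k+1},J,J,J)\subseteq I_k\circ N(I_k).$$
By Proposition \ref{pkey}, the right-hand side lies in every maximal submodule of $N(I_k)$. Lemma \ref{lchain} shows that $N(I_k)=(0)$ for some $k$, that is, $g^{3^k}\in E(J)$.

In particular, $E(J)=J$ if and only if $\Sigma(J)=J$. Finally, $E(J)=J$ means that $U=U_3$, and by Lemma \ref{ltheta}(a) this is equivalent to reflexivity.
\end{proof}

\section{Jordan homomorphisms on finitely generated algebras}\label{sec3}

Let $X$ be a finite set, and give $\FX$ the involution that fixes $X$ pointwise. In this section
$$A=\FX/\rr,\qquad H=H(A,*),$$
where $\rr$ is a $*$-invariant ideal. Let $\rr_0$ be the ideal generated by the symmetric elements of $\rr$. We say that $A$ is {\bf defined by symmetric relations} if $\rr=\rr_0$.

Let $W_k$ be the $k$-dimensional space with zero multiplication. We introduce five algebras with involution.
\begin{itemize}
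\item $\cA_0=F\oplus W_4$, with the identity involution.
\item $\cA_1=\left(\begin{smallmatrix}F&W_3\\W_3&F\end{smallmatrix}\right)$, with transposition.
\item $\cA_2=M_2(F\oplus W_2)$, with transposition combined with $\lambda+w\mapsto\lambda-w$ on the entries.
\item $\cA_5=M_4(F)$, with the symplectic involution
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\mapsto\left(\begin{smallmatrix}d^t&-b^t\\-c^t&a^t\end{smallmatrix}\right)$, where $a,b,c,d\in M_2(F)$.
\item $\cA_3$, the subalgebra of $\cA_5$ given by $c=0$.
\end{itemize}
Each $\cA_r$ is generated by its symmetric elements. Squaring a symmetric element shows that $H(\cA_r,*)$ is a spin factor whose form has rank $r$. Its dimension is $5$ for $r\le3$ and $6$ for $r=5$, so it is large.

Let $\Sigma(A,*)$ be the intersection of the kernels of all $*$-epimorphisms of $A$ onto these five algebras, with $\Sigma(A,*)=A$ if there are none. We can now state the two main results.

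\begin{theorem}\label{t2}
The following are equivalent.
\begin{enumerate}
\item[\rm (a)] Every Jordan homomorphism from $H$ to an associative algebra is standard.
\item[\rm (b)] $A$ is defined by symmetric relations, and there is no $*$-epimorphism of $A$ onto $\cA_0$, $\cA_1$, $\cA_2$, $\cA_3$ or $\cA_5$.
\end{enumerate}
Moreover, whenever there is no such epimorphism, the special universal envelope of $H$ is $\FX/\rr_0$, and $\rr/\rr_0$ is a central ideal of square zero.
\end{theorem}

\begin{theorem}\label{t3}
There is an $m\ge1$ such that $G=\Sigma(A,*)^m$ has the following properties for every Jordan homomorphism $\varphi:H\to B$ whose image generates $B$.
\begin{enumerate}
\item[\rm (1)] $\varphi(\{a_1\cdots a_k\})=\{\varphi(a_1)\cdots\varphi(a_k)\}$ whenever $a_1,\dots,a_k\in H$ and some $a_i$ lies in $G$.
\item[\rm (2)] $B$ has a central ideal $Z$ of square zero such that the induced map $H(G,*)\to B/Z$ extends to a homomorphism $G\to B/Z$.
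\end{enumerate}
Conversely, a $*$-invariant ideal that satisfies {\rm (1)} for $k=4$ and all $\varphi$ is contained in $\Sigma(A,*)$.
\end{theorem}

Let us comment on the hypotheses. Over any field of characteristic not $2$, condition (a) and the equality $\rr=\rr_0$ are unaffected by extension of scalars. So Theorem \ref{t2} holds there as well, provided that the epimorphisms are sought over the algebraic closure. If a finitely generated algebra with involution is not generated by its symmetric elements, the theorems apply to the subalgebra that they do generate, which is finitely generated by a theorem of J.\ M.\ Osborn \cite{Os}.

By (R1), the Jordan algebra $H$ is finitely generated, so Section \ref{sec2} applies to $J=H$. Let $\pi:U\to A$ be the $*$-epimorphism that is the identity on $H$. Products are now taken in $A$ unless we say otherwise. An ideal of $H$ need not come from an ideal of $A$, so some work is needed to pass from spin factors to the algebras $\cA_r$. The first lemma uses a computation of I.\ N.\ Herstein \cite[Chapter 2]{Her}.

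\begin{lemma}\label{lchar}
Let $\chi:H\to F$ be a Jordan epimorphism. Then $\chi(\{b_1b_2b_3b_4\})=0$ whenever all $b_i$ lie in $H$ and one of them lies in $\ker\chi$.
\end{lemma}

\begin{proof}
A tetrad with an entry $1$ is a Jordan polynomial in its other entries, so we may assume that all $b_i$ lie in $\ker\chi$. Put $\lambda(x)=\chi(x+x^*)$ for $x\in A$, and let $b\in\ker\chi$. Then
$$\lambda(bx+xb)=2\chi(b\circ(x+x^*))=0.$$
Also $\lambda(b^2x)=0$. This is clear for symmetric $x$. For skew-symmetric $x$ it follows from $b^2x-xb^2=2b\circ[b,x]$ and $[b,x]\in H$.

Consequently, $\lambda$ vanishes on any product of elements of $\ker\chi$ with two equal adjacent factors, so it is alternating on such products. If $h=\{b_1b_2b_3b_4\}$, then $h^2$ is a sum of products with repeated factors. Hence $2\chi(h)^2=\lambda(h^2)=0$.
\end{proof}

\begin{lemma}\label{llift}
Let $\rho=\rho_\alpha:H\to J(V,f)$ be as in Lemma \ref{lalpha}. Let $r$ be the rank of $f$ and let $W$ be its radical. Put $I=\ker\rho$ if $r\le3$, and $I=\rho^{-1}(W)$ if $r\ge4$. Then $H\cap AIA=I$.
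\end{lemma}

\begin{proof}
Choose an orthogonal basis of $V$; its isotropic members span $W$. The products of two or more distinct basis vectors span a $J(V,f)$-submodule of $\Cl(V,f)$ complementary to $J(V,f)$. Let $p:\Cl(V,f)\to J(V,f)$ be the corresponding projection, and let $\hat\rho:U\to\Cl(V,f)$ extend $\rho$. The map
$$U\to J(V,f),\qquad x\mapsto\rho\pi(x+x^*)-p\hat\rho(x+x^*),$$
is a homomorphism of $H$-modules, and it vanishes on $U_3$. Composing it with $\theta$, we see that
$$\mu(a,b,c,d)=\rho(\{abcd\})-p(\{\rho(a)\rho(b)\rho(c)\rho(d)\})$$
is alternating and is a derivation in each argument. The second term is zero if an argument lies in $\ker\rho$. It lies in $W$ if an argument lies in $Q=\rho^{-1}(W)$.

We claim that
\begin{equation}\label{muq}
\mu(Q,H,H,H)\subseteq W.
\end{equation}
If $r\ge2$, then $J(V,f)/W$ is a simple algebra of dimension greater than $1$, and Lemma \ref{lbi} applies. If $r\le1$, this algebra is $F$ or $F\oplus F$, and Lemma \ref{lchar} applies.

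Suppose that $r\le3$. By \eqref{muq}, $\mu$ induces modulo $W$ an alternating $4$-linear map on $H/(F+Q)$, a space of dimension $r$. Hence all values of $\mu$ lie in $W$. Since $H$ acts on $W$ through $\alpha$, the derivations $\mu(\cdot,b,c,d)$ vanish on $Z_\alpha\supseteq\ker\rho$.

Thus, for every $r$, a tetrad with an entry in $I$ lies in $I$. An element of $H\cap AIA$ is a sum of elements $\{a_1\cdots a_k\}$ with all $a_i$ in $H$ and one of them in $I$. By (R1), each of these is a multilinear expression in $a_1,\dots,a_k$ built from Jordan products and tetrads. It therefore lies in $I$.
\end{proof}

\begin{lemma}\label{lfive}
Suppose that $H=J(V,f)$ is a large spin factor, and that $f$ is nondegenerate or has rank at most $3$. Then the rank $r$ of $f$ is $0$, $1$, $2$, $3$ or $5$, and there is a $*$-epimorphism $A\to\cA_r$ with nilpotent kernel.
\end{lemma}

\begin{proof}
Write $V=V_0\oplus W$, where $W$ is the radical of $f$ and $V_0$ has an orthonormal basis $v_1,\dots,v_r$.

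Let $r\ge4$, so that $W=(0)$. The element $h=v_1v_2v_3v_4$ is invertible and symmetric, and it anticommutes with $v_1,\dots,v_4$. Hence it is a nonzero vector orthogonal to them, and $r\ge5$. For $j\ge5$ it commutes with $v_j$, so $hv_j=f(h,v_j)$ and $h\in Fv_j$. Thus $r=5$, and $v_1,\dots,v_4$ generate $A$. It follows that $A\cong M_4(F)$. The involution is symplectic because $\dim H=6$.

Let $r\le3$, and let $C$ be the subalgebra generated by $1$ and $V_0$. The algebra $\Cl(V_0,f)$ is $F$, $F\oplus F$, $M_2(F)$ or $M_2(F)\oplus M_2(F)$. In the last case the involution exchanges the summands, since $v_1v_2v_3$ is skew-symmetric. In each case it follows that $C\cong\Cl(V_0,f)$. The elements of $W$ anticommute with $V$, so they generate a nilpotent ideal $N$. We have $A=C\oplus N$ and $N=CW+N^2$.

Let $W'$ be the image of $W$ in $N/N^2$. Then $A$ is generated by $r+\dim W'$ vectors. If this number were at most $3$, these vectors would generate $H$ by (R1), contrary to $\dim V\ge4$. Passing to $A/N^2$, we may therefore assume that
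$$N^2=(0),\qquad N=CW,\qquad\dim W\ge4-r.$$

If $r=0$, then $A=F\oplus W$, which maps onto $\cA_0$.

If $r=1$, put $e=\frac12(1+v_1)$ and $e'=1-e$. For $w\in W$ we have $ew=we'$ and $(ew)^*=e'w$; in particular, $ew=0$ only for $w=0$. So $A\cong\left(\begin{smallmatrix}F&W\\W&F\end{smallmatrix}\right)$ with transposition, which maps onto $\cA_1$.

If $r=2$, then $C$ is $M_2(F)$ with transposition. The elements $v_1v_2w$, $w\in W$, are skew-symmetric and commute with $C$. So $A\cong M_2(F\oplus v_1v_2W)$, which maps onto $\cA_2$.

If $r=3$, put $e=\frac12(1+\sqrt{-1}\,v_1v_2v_3)$ and $e'=1-e=e^*$. These are the unities of the two summands of $C$, and $ew=we'$ for $w\in W$. Each of the spaces $Cew$ and $Ce'w$ is a $*$-invariant ideal, and is either zero or a simple $C$-bimodule of dimension $4$. So $N\ne(0)$ is the direct sum of some of them. Factor out all summands but one. After changing the sign of $v_1$ if necessary, we obtain the $12$-dimensional algebra $\Cl(V_0\oplus Fw,f)/(e'w)$, which does not depend on $A$. The same argument applied to $\cA_3$, which also has dimension $12$, shows that this algebra is $\cA_3$.

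In all four cases the kernel lies in $N$.
\end{proof}

\begin{proposition}\label{psigma}
If $a\in H\cap\Sigma(A,*)$, then $a^2\in\Sigma(H)$. In particular, $H$ is reflexive if and only if $A$ has no $*$-epimorphism onto any $\cA_r$.
\end{proposition}

\begin{proof}
By Lemma \ref{lalpha}, it suffices to show that $\rho_\alpha(a^2)=0$ whenever $\dim V_\alpha\ge4$. Take $I$ and $W$ as in Lemma \ref{llift}. The symmetric elements of $A/AIA$ form the algebra $H/I$, so Lemma \ref{lfive} applies to $A/AIA$. It shows that $\Sigma(A,*)$ is nilpotent modulo $AIA$. The image of $H\cap\Sigma(A,*)$ in the semisimple algebra $\rho_\alpha(H)/W$ is therefore a nil ideal, hence zero. So $\rho_\alpha(a)\in W$ and $\rho_\alpha(a^2)=0$.

If $A$ maps onto no $\cA_r$, we may take $a=1$, and $H$ is reflexive by Theorem \ref{t1}. If $A$ maps onto $\cA_r$, then $H$ maps onto the large spin factor $H(\cA_r,*)$ and is not reflexive.
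\end{proof}

The last lemma is the argument of \cite[Lemma 3.5]{BZ}.

\begin{lemma}\label{lskew}
Let $C$ be an algebra with involution that is generated by its symmetric elements. If $Z$ is a $*$-invariant ideal containing no nonzero symmetric element, then $Z$ is central and $Z^2=ZK(C)=(0)$.
\end{lemma}

\begin{proof}
All elements of $Z$ are skew-symmetric. For $z\in Z$ and symmetric $a$ we get $az=-(az)^*=za$, so $z$ is central. For skew-symmetric $k$, the element $zk\in Z$ is then symmetric, hence zero. Apply this to $k\in Z$ and to commutators of symmetric elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The natural map $H(\FX/\rr_0,*)\to H$ is bijective. Its inverse is a Jordan homomorphism $\varphi_0:H\to\FX/\rr_0$.

Assume (a). The extension of $\varphi_0$ to $A$ fixes the generators, so $\rr=\rr_0$. The extension of the embedding $H\to U$ is inverse to $\pi$, so $H$ is reflexive. Proposition \ref{psigma} gives (b).

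Assume that $A$ maps onto no $\cA_r$, so that $H(U,*)=H$. Let $\psi:\FX\to U$ be the $*$-homomorphism that sends each $x\in X$ to $x+\rr\in H$. If $h\in\FX$ is symmetric, then $\psi(h)\in H$, and therefore $\psi(h)=\pi\psi(h)=h+\rr$. Hence $\psi$ is onto and vanishes on $\rr_0$. The induced map $\FX/\rr_0\to U$ has a left inverse, namely the extension of $\varphi_0$ to $U$. Thus $U\cong\FX/\rr_0$. Lemma \ref{lskew} applies to $\rr/\rr_0$. If $\rr=\rr_0$, then $\pi$ is an isomorphism, which is (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Take $L$ from Lemma \ref{lpi} and put $G_0=\pi(L)$. By Proposition \ref{psigma}, Theorem \ref{t1} and Lemma \ref{lpi}, every symmetric element of $\Sigma(A,*)$ is nilpotent modulo $G_0$.

Let $P\supseteq G_0$ be a maximal ideal of $A$. If $\Sigma(A,*)\not\subseteq P$, then also $\Sigma(A,*)\not\subseteq P^*$, and so $\Sigma(A,*)+(P\cap P^*)=A$. Symmetrizing, we find a symmetric element of $\Sigma(A,*)$ congruent to $1$ modulo $P$, which is impossible. Thus $\Sigma(A,*)$ lies in every such $P$. As $A/G_0$ is a finitely generated PI-algebra, (R4) gives an $m$ with $G=\Sigma(A,*)^m\subseteq G_0$.

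The symmetric elements of $L$ lie in $H$, since $L\subseteq U_3$. Hence $H(L,*)=H\cap G_0$. Under the assumption of (1), the element $\{a_1\cdots a_k\}$ computed in $U$ therefore lies in $H(L,*)\subseteq H$. So it equals its image under $\pi$, which is the same expression computed in $A$. Applying the extension $\hat\varphi:U\to B$ of $\varphi$ proves (1).

The ideal $L\cap\ker\pi$ has no nonzero symmetric element. By Lemma \ref{lskew}, $Z=\hat\varphi(L\cap\ker\pi)$ is a central ideal of $B$ with $Z^2=(0)$. The homomorphism
$$G\subseteq G_0\cong L/(L\cap\ker\pi)\to B/Z$$
induced by $\hat\varphi$ proves (2).

Finally, let a $*$-invariant ideal $G'$ satisfy (1) for $k=4$ and the embedding $H\to U$. Then $H(G',*)\subseteq E(H)\subseteq\Sigma(H)$. So the image of $G'$ under a $*$-epimorphism $A\to\cA_r$ consists of skew-symmetric elements, and it is central by Lemma \ref{lskew}. But $\cA_0$ has no nonzero skew-symmetric element, and the other four algebras have no nonzero central ideal. Hence $G'\subseteq\Sigma(A,*)$.
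\end{proof}

We next consider Jordan homomorphisms defined on a whole associative algebra. Bre\v sar \cite{B} described them on the commutator ideal under the assumption that they are splittable. In the following corollary nothing is assumed about the map.

\begin{corollary}\label{cplus}
For every finitely generated associative algebra $C$ there is an $m\ge1$ with the following property. If $\varphi:C\to B$ is a Jordan homomorphism whose image generates $B$, then, modulo a central ideal of $B$ of square zero, the restriction of $\varphi$ to $K(C)^m$ is the sum of a homomorphism and an antihomomorphism whose images annihilate each other.
\end{corollary}

\begin{proof}
Put $K=K(C)$ and $A=\{a+b^{\rm op}\in C\oplus C^{\rm op}\,|\,a-b\in K\}$, with the exchange involution. Then $a\mapsto a+a^{\rm op}$ identifies $C$ with $H$. Let $y_1,\dots,y_n$ generate $C$. The subalgebra of $A$ generated by the symmetric elements $y_i+y_i^{\rm op}$ and $y_iy_j+(y_iy_j)^{\rm op}$ contains every $[y_i,y_j]$, and it projects onto both $C$ and $C^{\rm op}$. So it contains $K$ and equals $A$.

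Let $P$ be the image of $K$ under a $*$-epimorphism $A\to\cA_r$. Then $PP^*=P^*P=(0)$, and $\cA_r/(P+P^*)$ is commutative. For $r=3$ this would give $\cA_3=P\oplus P^*$, which is impossible because the center of $\cA_3$ is $F$. For $r\ne3$, every maximal ideal of $\cA_r$ is $*$-invariant and hence contains $P$. So $P$ lies in the radical, and $P^2=(0)$. Therefore $K^2\oplus(K^2)^{\rm op}\subseteq\Sigma(A,*)$, and Theorem \ref{t3}(2) applies.
\end{proof}

If $C=K(C)$, this proof shows that $H$ is reflexive, and Lemma \ref{lskew} then gives $\ker\pi=(0)$. Any unital algebra equal to its commutator ideal is a directed union of finitely generated ones with the same property. We thus recover \cite[Theorem 2.10]{BZ} and its extension \cite[Theorem C]{Nam}.

We close with three examples. The first has, in general, no nontrivial full idempotents.

\begin{example}
Let $\Gamma$ be a finite graph without loops. Replace each edge by two opposite arrows $a,a^*$, and let $A$ be the path algebra, with the involution that reverses paths. Then all Jordan homomorphisms on $H$ are standard if and only if any two vertices are joined by at most two edges.

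Indeed, three parallel edges give an epimorphism onto $\cA_1$. Suppose there are none. A spin factor does not contain three nonzero orthogonal idempotents, so a $*$-epimorphism $A\to\cA_r$ would kill all vertex idempotents $e_i$ but at most two. Then $\cA_r$ would be generated by three symmetric elements, contrary to (R1). Hence $H(U,*)=H$. Send $e_i$ to $e_i$, and an arrow $a=e_iae_j$ to the product $e_i(a+a^*)e_j$ computed in $U$. This defines a $*$-homomorphism $\psi:A\to U$ with $\pi\psi={\rm id}$. It maps $H$ into $H(U,*)=H$, so it extends the embedding $H\to U$, as required.
\end{example}

\begin{example}
In $\cA_5$ the product $v_1\cdots v_5$ of an orthonormal basis is a nonzero scalar. So the Jordan automorphism $\lambda+v\mapsto\lambda-v$ of $H(\cA_5,*)$ is not standard. This phenomenon is classical; see \cite[Example 7.2]{BZ2}. It shows that $\cA_5$ must be added to the list of simple algebras at the end of the proof of \cite[Theorem 3.1]{BZ}. For $H(A,*)$, part (2) of that theorem therefore does not hold with $2\times2$ matrices as stated in the arXiv version. We have not used that theorem.
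\end{example}

\begin{example}\label{einf}
Let char$(F)=0$. Let $C$ be the commutative algebra spanned by the monomials $t_1^{q_1}t_2^{q_2}t_3^{q_3}t_4^{q_4}$ with rational $q_i\ge0$, modulo those of total degree greater than $4$. Its unique maximal ideal is nil and equal to its square. So the only spin factor onto which $C$ maps is $F$.

Let $\Lambda$ be the Grassmann algebra on $e_1,\dots,e_4$, and let $\partial_i=t_i\,\partial/\partial t_i$. Then
$$\varphi:C\to C\otimes\Lambda,\qquad\varphi(c)=c\otimes1+\sum_i\partial_i(c)\otimes e_i,$$
is a Jordan homomorphism. The coefficient of $e_1e_2e_3e_4$ in $\{\varphi(t_1)\varphi(t_2)\varphi(t_3)\varphi(t_4)\}$ is $2t_1t_2t_3t_4\ne0$. This tetrad is therefore not in $\varphi(C)$, and $C$ is not reflexive.

Give $C$ the identity involution and write $C=\FX/\rr$ with $X$ infinite. The algebra $A=\FX/\rr_0$ is defined by symmetric relations, and $H(A,*)\cong C$, so $A$ maps onto no $\cA_r$. Yet $\varphi$ is not standard. Thus Theorems \ref{t1} and \ref{t2} both fail without finite generation.
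\end{example}

\end{document}
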